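# Vortex Partition Functions and Vortex Fock Spaces in Gauge Theories with a Single Higgs Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study BPS vortices in $\mathcal N=(2,2)$ and $\mathcal N=(4,4)$ gauge theories with a single, completely Higgsed vacuum. The simplest case is $U(N)$ with $N$ flavors, but we assume no quiver structure. We prove that, on any Riemann surface, the cohomology of differential forms on the vortex moduli spaces is that of $r=\operatorname{rank}G$ species of abelian vortices. Their cohomological degrees are the exponents of the gauge group $G$. On the plane this cohomology is a free Fock space, and the partition function is a product of $r$ $q$-binomial series, independent of the twisted masses. The same product gives the large-mass limit at an isolated vacuum of a theory with several vacua. We evaluate it for an infinite family with symplectic gauge groups.

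## 1 Introduction

Vortex partition functions are equivariant integrals over moduli spaces of BPS vortices. For $U(N)$ gauge groups these spaces have a matrix description [1], and the integrals can be localized [2, 3]. Yoshida [4] treated the $U(N)$ theory with $N$ flavors, which has one Higgs vacuum. He obtained a sum over $N$-tuples of integers, and described it as a collection of $N$ abelian vortex sectors. More flavors, and the dualities relating such sums, were treated in [5, 6].

Later work found that the sum often becomes a product when the Higgs branch is a point. In the language of quasimap vertex functions [7], Dinkins and Smirnov conjectured that the large-mass limit at an isolated vacuum is a product of $q$-binomial series [8]. Dinkins, Krylov and Lance conjectured an explicit product for zero-dimensional Nakajima varieties of loop-free quivers [10]. As reviewed there, it is known in type A and for minuscule framings in type D [8, 9], and a proof in type ADE was announced by Nakajima, Okounkov and Zhou. These statements concern unitary quivers and Euler characteristics.

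The cohomology groups behind the Euler characteristics are spaces of supersymmetric states [11]. For $U(N)$ with $N$ flavors the moduli space is a Quot scheme, whose cohomology, motive and derived category are known to decompose into those of symmetric products [12].

In this article we keep from [4] only the assumption of a single, completely Higgsed vacuum. For every such theory, with gauge group of rank $r$, we prove

$$
Z(z;q,t)=\prod_{i=1}^{r}\frac{(t^{a_i+1}q\,z^{\beta_i};q)_\infty}{(t^{a_i}z^{\beta_i};q)_\infty},
\qquad (x;q)_\infty=\prod_{k\ge0}(1-xq^k). \tag{1.1}
$$

Here $a_1,\dots,a_r$ are the exponents of the gauge group, the $\beta_i$ are vortex charges, and $t$ is the mass fugacity which breaks $\mathcal N=(4,4)$ to $\mathcal N=(2,2)$. The function computed in [4] is the case $U(N)$, $t=0$. We obtain (1.1) from a stronger theorem, which determines each cohomology group separately and holds on every Riemann surface.

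Combining factorization with the decomposition theorem is an established method. We follow its use for Hilbert schemes [13] and for arc spaces of monoids and spherical varieties [14]. Our fixed loci are analogues of the Hessenberg varieties of [15]. The new steps are to show that these loci have only even cohomology, so that no cancellations occur, and to identify the species with the exponents by a mass formula.

This article is organized as follows. Section 2 constructs the moduli spaces. Section 3 defines the partition functions and states the results. Section 4 carries out the localization, and Section 5 proves the decomposition into abelian vortices. Section 6 computes the equivariant character and gives examples. Section 7 discusses the scope of the results.

## 2 Vortices in theories with a single Higgs vacuum

Let $G$ be the complexified gauge group, a connected reductive group of rank $r$. Let $V$ be the representation of the chiral multiplets. Except in Section 6.2 we assume:

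**(H)** There is $v_0\in V$ with trivial stabilizer whose orbit $V^\circ=Gv_0$ is open.

Such representations are called super-étale [16]. Since $V^\circ\cong G$ is affine, its complement is a hypersurface. Let $f_1,\dots,f_\ell$ be the irreducible polynomials defining its components, and put $f=f_1\cdots f_\ell$. Each satisfies $f_j(gv)=\chi_j(g)f_j(v)$ for a character $\chi_j$.

Every character of $G$ is a unit on $V^\circ$, hence a monomial in the $f_j$ up to a constant. A monomial with trivial character is constant. So the $\chi_j$ form a basis of the character lattice, and $\ell$ is the dimension of the center. For a Fayet–Iliopoulos parameter $\sum\theta_j\chi_j$ with all $\theta_j>0$, the semistable locus is $V^\circ$. Thus (H) says that the Kähler quotient is one point with no unbroken gauge symmetry.

The determinant of the map $\mathfrak g\to V$, $\xi\mapsto\xi v$, vanishes exactly off $V^\circ$. It therefore equals

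$$
\text{const}\cdot f_1^{\delta_1}\cdots f_\ell^{\delta_\ell},\qquad \delta_j\ge1,\qquad \textstyle\sum_j\delta_j\chi_j=\det_V . \tag{2.1}
$$

We write $\langle\delta,d\rangle=\sum_j\delta_jd_j$.

We define vortices by their holomorphic data, as in [4, 17]. Let $C$ be a smooth connected algebraic curve. A vortex is a pair $(P,\phi)$, where $P$ is a principal $G$-bundle on $C$ and $\phi$ is a section of the associated bundle $V_P$ that lies generically in $V^\circ$. The zeros of $f_j(\phi)$ form a divisor $D_j$, whose degree $d_j$ is a vortex number. For $d\in\mathbb N^\ell$ we obtain a moduli space and a map to the vortex positions,

$$
\pi:Y^d\longrightarrow S^d=\prod_{j=1}^\ell\operatorname{Sym}^{d_j}C .
$$

In families, each $D_j$ is required to be a relative divisor, finite over the base. For $G=GL_N$, $V=\mathrm{Mat}_N$ and $C=\mathbb C$, the space $Y^k$ is the Quot scheme $\{(B,I)\ \text{cyclic}\}/GL_k$ of [4].

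We view a point of $S^d$ as a divisor with coefficients in $\mathbb N^\ell$. For $d\ne0$, let $\Delta^d=\{d\cdot x\}\cong C$ be the small diagonal. The fiber of $\pi$ over a point of $\Delta^d$ is

$$
Y_0^d=\{\,g\in G[[u]]\backslash G((u)) : gv_0\in V[[u]],\ \operatorname{ord}f_j(gv_0)=d_j\,\}. \tag{2.2}
$$

**Lemma 1.**

(a) The map $\pi$ is projective.

(b) $Y^d$ is smooth of pure dimension $\langle\delta,d\rangle$. Its tangent space at $(P,\phi)$ is $H^0(C,Q)$, where $Q=\operatorname{coker}(\mathfrak g_P\to V_P)$.

(c) Let $d=\mu_1+\dots+\mu_m$, and let $U_\mu\subset\prod_kS^{\mu_k}$ be the open set of divisors with pairwise disjoint supports. Addition $U_\mu\to S^d$ is étale, and
$$Y^d\times_{S^d}U_\mu\cong\Big(\prod_kY^{\mu_k}\Big)\Big|_{U_\mu}.$$
This is compatible with permutations of equal $\mu_k$.

(d) The sheaves $R^k\pi_*\mathbb Q$ are constant on $\Delta^d$.

*Proof.* (a) Off $D=\sum D_j$, the section $\phi$ trivializes $P$, and $\phi=v_0$ in this trivialization. So $Y^d$ is a subfunctor of the Beilinson–Drinfeld Grassmannian over $S^d$, which is ind-projective [18]. It is cut out by closed conditions: $v_0$ extends across $D$, and $f_j(v_0)$ has divisor $D_j$.

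Choose an embedding $G\subset GL_n$. The entries of $g^{\pm1}$ are regular functions of $v=gv_0$ on $V^\circ$, so they are polynomials divided by $f(v)^M$ for a fixed $M$. The rank $n$ bundle associated with $P$ therefore lies between $\mathcal O(-MD)^n$ and $\mathcal O(MD)^n$. Hence $Y^d$ is closed in a scheme projective over $S^d$.

(b) The moduli space for $C$ is open in that for its compactification, so assume $C$ projective. Deformations are governed by the complex $[\mathfrak g_P\to V_P]$ in degrees $-1,0$ [19]. By (2.1) this map is injective, and its cokernel $Q$ is torsion of length $\langle\delta,d\rangle$. The obstruction space $H^1(C,Q)$ vanishes.

(c) Pairs with disjoint divisors glue along the open sets where they are canonically trivial. The inverse operation restricts a pair to the complement of the other divisors and extends it trivially.

(d) Over $\Delta^d$, the map $\pi$ is a bundle with fiber $Y^d_0$. Its transition functions are changes of the coordinate $u$. These act through a connected algebraic group, and so act trivially on cohomology. ∎

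## 3 $\mathcal N=(2,2)$ and $\mathcal N=(4,4)$ vortex partition functions

Take $C=\mathbb C$ with coordinate $u$. The torus $T=T_F\times\mathbb C_q^*$ acts on $Y^d$. Here $T_F$ is any flavor torus commuting with $G$, and $\mathbb C_q^*$ rotates the plane, giving the function $u$ weight $q$. The K-theoretic partition function of the mass-deformed $\mathcal N=(4,4)$ theory is

$$
Z(z;q,t)=\sum_d z^d\sum_{k,s}(-1)^k(-t)^s\operatorname{ch}_T H^k(Y^d,\Omega^s). \tag{3.1}
$$

The $\mathcal N=(2,2)$ theory is the heavy-mass limit $t=0$. For $U(N)$, the sum over $N$-tuples in [4] is the holomorphic Lefschetz formula for $Z(z;q,0)$.

Let $a_1,\dots,a_r$ be the exponents of $G$. These are the degrees of the basic Weyl invariants minus one, so exactly $\ell$ of them are zero. Given nonzero $\beta_1,\dots,\beta_r\in\mathbb N^\ell$ and $n\in\mathbb N^r$ with $\sum n_i\beta_i=d$, there is a finite map

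$$
\sigma_n:\ \prod_i\operatorname{Sym}^{n_i}C\longrightarrow S^d,\qquad (E_i)\longmapsto\sum_i\beta_iE_i . \tag{3.2}
$$

Its source is the moduli space of $r$ independent species of abelian vortices. Write $a\cdot n=\sum a_in_i$.

**Theorem 1.** Assume (H). There are nonzero charges $\beta_1,\dots,\beta_r\in\mathbb N^\ell$ such that, for every curve $C$ and all $d$ and $s$,

$$
R\pi_*\mathbb Q_{Y^d}\cong\bigoplus_{\sum n_i\beta_i=d}\sigma_{n*}\mathbb Q(-a\cdot n)[-2a\cdot n] \tag{3.3}
$$

as complexes of mixed Hodge modules, and

$$
R\pi_*\Omega^s_{Y^d}\cong\bigoplus_{\sum n_i\beta_i=d}\sigma_{n*}\Omega^{\,s-a\cdot n}[-a\cdot n] \tag{3.4}
$$

as complexes of coherent sheaves. The list of species $(\beta_i,a_i)$ has three properties.

1. It is invariant under $(\beta,a)\mapsto(\beta,\langle\delta,\beta\rangle-1-a)$.
2. The charges with $a_i=0$ are the unit vectors $e_1,\dots,e_\ell$.
3. $\sum_i\beta_i=(\deg f_1,\dots,\deg f_\ell)$.

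**Theorem 2.** For $C=\mathbb C$ there is a $T$-equivariant isomorphism

$$
\bigoplus_{d,k,s}z^dH^k(Y^d,\Omega^s)\cong\operatorname{Sym}^\bullet\Big(\bigoplus_{i=1}^r z^{\beta_i}\big(\mathbb C[u]\oplus\mathbb C[u]\,du\big)\Big). \tag{3.5}
$$

In the $i$-th summand, functions are bosonic with $(k,s)=(a_i,a_i)$, and one-forms are fermionic with $(k,s)=(a_i,a_i+1)$. The flavor torus acts trivially. Consequently (1.1) holds.

## 4 Localization

In this section $C=\mathbb C$, and we use only the rotation. Its fixed components need not be points.

For a dominant cocharacter $\lambda$ of $G$, let $V^{\ge0}_\lambda\subset V$ be the sum of the weight spaces with $\langle w,\lambda\rangle\ge0$. Let $P_\lambda$ be the parabolic subgroup whose Lie algebra is defined in the same way. Fixed vortices have all their zeros at $u=0$. The fixed points of $G[[u]]\backslash G((u))$ are the cosets of $u^\lambda h$, with $h\in P_\lambda\backslash G$. Such a coset lies in (2.2) exactly when $hv_0\in V_\lambda^{\ge0}$ and $d_j=\langle\chi_j,\lambda\rangle$. The fixed components are therefore the nonempty varieties

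$$
F_\lambda=P_\lambda\backslash(V_\lambda^{\ge0}\cap V^\circ)\ \subset\ P_\lambda\backslash G . \tag{4.1}
$$

They are smooth, connected and projective. As $\lambda$ varies, only finitely many pairs $(P_\lambda,V^{\ge0}_\lambda)$ occur.

**Lemma 2.** The restriction $H^*(P_\lambda\backslash G,\mathbb Q)\to H^*(F_\lambda,\mathbb Q)$ is surjective.

*Proof.* Write $P=P_\lambda$. Choose a smooth, highly connected variety $E$ with a free $P$-action and a quasi-projective quotient, so that $E/P$ approximates $BP$. Put

$$
X=(V_\lambda^{\ge0}\times E)/P,\qquad X^\circ=\big((V_\lambda^{\ge0}\cap V^\circ)\times E\big)/P .
$$

Then $X$ is a vector bundle over $E/P$, and its open subset $X^\circ$ is an $E$-bundle over $F_\lambda$. For $k\le2\dim F_\lambda$ we have $H^k(X)=H^k(BP)$ and $H^k(X^\circ)=H^k(F_\lambda)$. The latter group is pure of weight $k$.

Let $\bar X$ be a smooth compactification of $X$, and hence of $X^\circ$. By Deligne's theorem [20, Cor. 3.2.17], the image of $H^k(\bar X)\to H^k(X^\circ)$ is $W_kH^k(X^\circ)$, which here is everything. This map factors through $H^k(X)$. So $H^*(BP)\to H^*(F_\lambda)$ is onto. The $P$-bundle over $F_\lambda$ is the restriction of $G\to P\backslash G$, so this surjection factors through $H^*(P\backslash G)$. ∎

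Next we compute the Morse index. At a fixed point, $\phi=u^\lambda hv_0$, and the tangent space is $V[u]/\mathfrak g[u]\phi$. Give $V_wu^k$ degree $k-\langle w,\lambda\rangle$ and $\mathfrak g_\alpha u^k$ degree $k-\langle\alpha,\lambda\rangle$. The injection $\xi\mapsto\xi\phi$ preserves degree. Tangent directions of $S^d$ at the origin have negative degree, so the repelling directions are those of positive degree.

With $x_+=\max(x,0)$, the part of degree at most zero has dimension

$$
\sum_w\langle w,\lambda\rangle_+-\sum_\alpha\langle\alpha,\lambda\rangle_++\dim F_\lambda .
$$

The total dimension is $\sum_w\langle w,\lambda\rangle$. Since the roots come in opposite pairs, the number of repelling directions is

$$
c(\lambda)=\sum_\alpha\big(-\langle\alpha,\lambda\rangle\big)_+-\sum_w\big(-\langle w,\lambda\rangle\big)_+-\dim F_\lambda . \tag{4.2}
$$

The map $\pi$ is proper and the rotation contracts $S^d$ to a point. Hence $H^*(Y^d)=H^*(Y_0^d)$, and the Białynicki-Birula decomposition applies [21]:

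$$
H^k(Y^d)\cong\bigoplus_{\langle\chi,\lambda\rangle=d}H^{k-2c(\lambda)}(F_\lambda)(-c(\lambda)).
$$

Together with Lemma 2 and Lemma 1(c), this proves the following.

**Lemma 3.** Every fiber of $\pi$, on any curve, has no odd cohomology, and its $H^{2k}$ has Hodge type $(k,k)$. With $\mathcal P(X;t)=\sum_kb_{2k}(X)t^k$,

$$
\mathcal P(Y_0^d;t)=\sum_{\langle\chi,\lambda\rangle=d}t^{c(\lambda)}\,\mathcal P(F_\lambda;t). \tag{4.3}
$$

## 5 Decomposition into abelian vortices

We now prove Theorem 1. We first obtain the decomposition with a possibly infinite set of species, and then count them.

### 5.1 The species

Put $K^d=R\pi_*\mathbb Q$. By Lemma 1(a,b) and the decomposition theorem [22], $K^d$ is a direct sum of shifted simple perverse sheaves. For $d\neq0$, consider the summands supported in $\Delta^d$. By Lemma 1(d) their cohomology sheaves are constant on $\Delta^d$. So their sum is

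$$
\mathbb Q_{\Delta^d}\otimes B^d
$$

for a graded vector space $B^d$. This space is a subquotient of $H^*(Y_0^d)$, so by Lemma 3 it lies in even degrees. Choose homogeneous bases of all the $B^d$. Index their union by a set $I$, and let the $i$-th vector lie in $B^{\beta_i}$ in degree $2a_i$. In this section $a_i$ denotes these numbers; we identify them with the exponents in Section 5.2.

The space $S^d$ is stratified by the sets

$$
S_\mu=\Big\{\sum_{k=1}^m\mu_kx_k:\ x_k\ \text{distinct}\Big\},
$$

where $\mu$ runs over multisets of nonzero vectors with sum $d$. The preimage of $S_\mu$ in $U_\mu$ is the space $\mathrm{Conf}_m(C)=U_\mu\cap\prod_k\Delta^{\mu_k}$ of $m$ distinct ordered points. It is a Galois cover of $S_\mu$ with group $\operatorname{Aut}\mu$.

Consider the simple summands of $K^d$ whose supports have their generic point in $S_\mu$. By Lemma 1(c), the étale pullback of $K^d$ to $U_\mu$ is $\boxtimes_kK^{\mu_k}$. The summands under consideration pull back to exactly those supported in $\prod_k\Delta^{\mu_k}$. Their pullback is thus

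$$
\mathbb Q_{\mathrm{Conf}_m(C)}\otimes\bigotimes_kB^{\mu_k}. \tag{5.1}
$$

The group $\operatorname{Aut}\mu$ permutes the factors, and there are no Koszul signs because all degrees are even. So these summands all have support $\overline{S_\mu}$. Together they are the intermediate extension of a graded permutation local system on $S_\mu$. Its fiber has as a basis the labelings of the $m$ points by elements $i\in I$, where a point of charge $\mu_k$ carries a label with $\beta_i=\mu_k$.

Now take a finitely supported $n\in\mathbb N^I$ for which the multiset containing each $\beta_i$ with multiplicity $n_i$ is $\mu$. The map $\sigma_n$ is finite, has a smooth connected source, and has image $\overline{S_\mu}$. Hence $\sigma_{n*}\mathbb Q$ is, up to shift, the intermediate extension of its restriction to $S_\mu$. That restriction is spanned by the labelings which use each $i$ exactly $n_i$ times. Summing over $n$ and $\mu$ gives (3.3) for the underlying complexes, with $I$ as the set of species.

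Both sides of (3.3) are direct sums of shifted pure Hodge modules [23]. A pure Hodge module with strict support is determined by its generic variation of Hodge structure. By Lemma 3, each such variation on the left has a single type $(k,k)$, where $2k$ is the cohomological degree. It is therefore determined by its local system. The same holds on the right. This proves (3.3) for Hodge modules.

The functor $\operatorname{gr}^F_{-s}\mathrm{DR}$ commutes with projective direct images [23]. On a smooth variety it sends $\mathbb Q(-b)[-2b]$ to $\Omega^{s-b}[-s-b]$. Applying it to (3.3) gives (3.4).

Each $\sigma_n$ has exactly one point over $d\cdot x$. Taking the stalk of (3.3) there gives

$$
\sum_d z^d\,\mathcal P(Y_0^d;t)=\prod_{i\in I}\frac1{1-t^{a_i}z^{\beta_i}} . \tag{5.2}
$$

This identity determines the list $(\beta_i,a_i)$, which is therefore independent of $C$.

Finally, $K^d[\langle\delta,d\rangle]$ is Verdier self-dual, and so is its part supported on the curve $\Delta^d$. The dual of $\mathbb Q_{\Delta^d}[\langle\delta,d\rangle-2a]$ is $\mathbb Q_{\Delta^d}[2+2a-\langle\delta,d\rangle]$. This proves property 1.

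### 5.2 Counting the species

Choose a split model of $G$ over $\mathbb Z$, an invariant lattice in $V$ which is the sum of its weight lattices, and a rational point $v_0\in V^\circ$. For all but finitely many primes $p$, the orbit map is an isomorphism $G\to V^\circ$ over $\mathbb Z_p$, and the finitely many embedded varieties $F_\lambda$ have good reduction. Fix such a prime.

By smooth proper base change, Lemma 2 also holds for the reductions. Frobenius acts on $H^{2k}(P_\lambda\backslash G)$ by $p^k$. Hence

$$
|F_\lambda(\mathbb F_p)|=\mathcal P(F_\lambda;p). \tag{5.3}
$$

Let $m_1,\dots,m_r$ be the exponents of $G$, and put $H=G(\mathbb Z_p)$. Normalize $dv$ so that $V(\mathbb Z_p)$ has volume one. Under $v=gv_0$ we have $dv=|\det_V g|\,dg$, where $dg$ is the Haar measure with

$$
\operatorname{vol}H=p^{-\dim G}|G(\mathbb F_p)|=\prod_{k=1}^r(1-p^{-m_k-1}).
$$

We count the cosets $Hg\subset Hp^\lambda H$ with $gv_0\in V(\mathbb Z_p)$. They are represented by $g=p^\lambda h$, with $h\in H_\lambda\backslash H$ and $H_\lambda=H\cap p^{-\lambda}Hp^\lambda$. The condition on $h$ is

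$$
hv_0\in\Lambda_\lambda:=V(\mathbb Z_p)\cap p^{-\lambda}V(\mathbb Z_p).
$$

The reductions of $\Lambda_\lambda$ and $H_\lambda$ modulo $p$ are $V_\lambda^{\ge0}(\mathbb F_p)$ and $P_\lambda(\mathbb F_p)$. Therefore

$$
\operatorname{vol}\big(\Lambda_\lambda\cap V^\circ(\mathbb Z_p)\big)=\frac{|(V_\lambda^{\ge0}\cap V^\circ)(\mathbb F_p)|}{p^{\dim V_\lambda^{\ge0}+\sum_w(-\langle w,\lambda\rangle)_+}},
\qquad
\operatorname{vol}H_\lambda=\frac{|P_\lambda(\mathbb F_p)|}{p^{\dim P_\lambda+\sum_\alpha(-\langle\alpha,\lambda\rangle)_+}} .
$$

The number of cosets is the ratio of these volumes. By Lang's theorem and (4.2), it equals $p^{c(\lambda)}|F_\lambda(\mathbb F_p)|$.

The hypersurface $f=0$ has measure zero. So the Cartan decomposition, together with (5.3) and (4.3), gives for $\nu_j\ge0$

$$
\int_{V(\mathbb Z_p)}\prod_j|f_j|^{\nu_j}dv=\operatorname{vol}H\cdot\sum_d\mathcal P(Y_0^d;p)\,p^{-\langle\nu+\delta,d\rangle}.
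$$

All terms are nonnegative. Using (5.2) and then property 1, we obtain

$$
\int_{V(\mathbb Z_p)}\prod_j|f_j|^{\nu_j}dv=\frac{\prod_{k=1}^r(1-p^{-m_k-1})}{\prod_{i\in I}\big(1-p^{-a_i-1-\langle\nu,\beta_i\rangle}\big)} . \tag{5.4}
$$

At $\nu=0$ the left side is $1$. Thus

$$
\prod_{i\in I}(1-x^{a_i+1})^{-1}=\prod_{k=1}^r(1-x^{m_k+1})^{-1}
$$

for $x=1/p$ and almost all $p$. The left side is a power series with nonnegative coefficients, and it converges at these points. The two sides agree on a sequence tending to zero, so they agree as power series. Cancelling factors in order of increasing degree shows that $|I|=r$ and that the $a_i$ are the exponents of $G$.

An arc transverse to $\{f_j=0\}$ at a general point shows that $Y_0^{e_j}$ is nonempty. By (5.2), $(e_j,0)$ is then a species. Only $\ell$ exponents vanish, so this proves property 2.

For property 3 we use Denef's theorem [24]. It states that for a homogeneous polynomial $F$ and almost all $p$, the integral $\int|F|^\tau dv$ is a rational function of $p^{-\tau}$ of degree $-\deg F$. Take $F=\prod_jf_j^{b_j}$ with positive integers $b_j$. Then (5.4) gives $\sum_i\langle b,\beta_i\rangle=\sum_jb_j\deg f_j$. Varying $b$ completes the proof of Theorem 1. ∎

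## 6 Vortex partition functions and equivariant character

### 6.1 Proof of Theorem 2

For $C=\mathbb C$, all symmetric powers are affine. So (3.4) gives

$$
H^k(Y^d,\Omega^s)\cong\bigoplus_{\sum n_i\beta_i=d,\ \ a\cdot n=k}\Gamma\Big(\prod_i\operatorname{Sym}^{n_i}\mathbb C,\ \Omega^{s-k}\Big). \tag{6.1}
$$

We check that this is an isomorphism of $T$-modules, with $T_F$ acting trivially on the right. Let $M^k$ be the filtered $\mathcal D$-modules underlying the perverse cohomology of either side of (3.3). There is a spectral sequence from the groups $H^\bullet(S^d,\operatorname{gr}^F\mathrm{DR}\,M^k)$ to the corresponding side of (6.1). It is natural, hence $T$-equivariant, and it degenerates by the decomposition theorem.

The $M^k$ are $T$-equivariant $\mathcal D$-modules. Since $T$ is connected, any morphism between such modules is equivariant, because the Lie algebra acts through vector fields. The two spectral sequences therefore have $T$-isomorphic terms. Representations of a torus are semisimple, so the claim follows.

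By Solomon's theorem [25], forms on $\operatorname{Sym}^n\mathbb C$ are the $S_n$-invariant forms on $\mathbb C^n$. These make up the $n$-th graded-symmetric power of $\mathbb C[u]\oplus\mathbb C[u]\,du$. This proves (3.5).

The index of one species is

$$
\mathcal Z(x)=\prod_{k\ge0}\frac{1-tq^{k+1}x}{1-q^kx}=\frac{(tqx;q)_\infty}{(x;q)_\infty}.
$$

A shift of $(k,s)$ by $(a_i,a_i)$ contributes $(-1)^{a_i}(-t)^{a_i}=t^{a_i}$. Hence $Z=\prod_i\mathcal Z(t^{a_i}z^{\beta_i})$, which is (1.1). ∎

At $t=0$ only the species in property 2 survive. The two-dimensional partition function is obtained by setting $q=e^{-R\epsilon}$, multiplying the coefficient of $z^d$ by $R^{\dim Y^d}$, and letting $R\to0$. We find

$$
Z^{\mathcal N=(2,2)}_{\text{K-theoretic}}=\prod_{j=1}^\ell\frac1{(z_j;q)_\infty},
\qquad
Z^{\mathcal N=(2,2)}=\exp\Big(\frac1\epsilon\sum_{j:\ \delta_j=1}z_j\Big). \tag{6.2}
$$

On a compact curve of genus $g$, equation (3.4) determines all Hodge numbers of $Y^d$. In particular, Macdonald's formula for symmetric powers gives

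$$
\sum_dz^d\sum_s(-t)^s\chi(Y^d,\Omega^s)=\prod_{i=1}^r\big[(1-t^{a_i}z^{\beta_i})(1-t^{a_i+1}z^{\beta_i})\big]^{g-1}.
$$

### 6.2 Theories with several vacua

We now drop (H). Suppose that $G$ acts freely on the semistable locus of $V$. Let $x=[v]$ be an isolated fixed point of $T_F$ in the Kähler quotient.

Vortices with value $x$ at infinity form a based quasimap space, with virtual tangent complex $R\Gamma(\mathbb P^1,[\mathfrak g_P\to V_P](-\infty))$ [19]. Define $Z_x$ as in (3.1), using the virtual structure sheaf, the virtual cotangent bundle and virtual localization [26].

There is a homomorphism $\rho:T_F\to G$ with $hv=\rho(h)v$. Let $h\in T_F$ act on $V$ by $\rho(h)^{-1}h$, and on $\mathfrak g$ by $\operatorname{Ad}\rho(h)^{-1}$. Let $L$ be the centralizer of $\rho(T_F)$, and let $V_0\subset V$ be the fixed subspace. The group $L$ is connected and reductive of rank $r$. Since $x$ is isolated, $V_0=\mathfrak l\,v$. So $(L,V_0)$ satisfies (H).

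Choose a generic cocharacter of $T_F$, with parameter $y$. Let $V_+$ and $\mathfrak g_+$ be the parts of positive weight, and let $\eta=\det V_+\otimes(\det\mathfrak g_+)^{-1}$, a character of $L$.

**Corollary.** If $(\beta_i,a_i)$ are the species of $(L,V_0)$, then

$$
\lim_{y\to0}Z_x=\prod_{i=1}^r\mathcal Z\big(t^{a_i+\langle\eta,\beta_i\rangle}z^{\beta_i}\big),
$$

where $z^{\beta_i}$ now records the induced vortex numbers of $G$.

*Proof.* The reduction to the fixed locus is the standard one [7, 10]. For a $T_F$-fixed vortex, $T_F$ acts on $P$, and it acts at infinity through $\rho$. Homomorphisms from a torus are rigid up to conjugacy. So $P$ reduces to $L$, and $\phi$ takes values in $V_0$. The fixed locus is thus the union of the spaces $Y^d$ of $(L,V_0)$, with their unobstructed deformation theory.

By Riemann–Roch, the positive-weight part of the virtual normal bundle has rank $\langle\eta,d\rangle$. A normal Chern root of weight $k$ contributes $(1-twy^{-k})/(1-wy^{-k})$, with $w$ independent of $y$. As $y\to0$ this tends to $t$ for $k>0$ and to $1$ for $k<0$. Now apply Theorem 2. ∎

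Thus the large-mass limit has the form predicted in [8], with exactly $r$ factors, for any gauge group.

### 6.3 Examples

**$U(N)$ with $N$ flavors.** Here $f=\det$ and $\delta=N$, and the exponents are $0,\dots,N-1$. Property 3 forces all $\beta_i=1$. Hence

$$
Z=\prod_{a=0}^{N-1}\mathcal Z(t^az).
$$

This gives a precise form to the picture of $N$ abelian sectors in [4], and it holds for all twisted masses. By (6.2), the K-theoretic sum of [4] equals $1/(z;q)_\infty$. Its two-dimensional limit is $e^{z/\epsilon}$ for $N=1$ and $1$ for $N\ge2$. These values also follow from known dualities [5, 6].

**A species of charge two.** Let $G=(GL_2\times GL_3)/\mathbb C^*$ act on pairs of $3\times2$ matrices. Both dimensions are $12$, and a general pair has only scalar automorphisms, so (H) holds. We have $\ell=1$ and $\delta=2$, and the exponents are $0,1,1,2$.

Properties 1 and 2 give the species $(1,0)$ and $(1,1)$. Property 1 must exchange the remaining two, so their charge satisfies $2\beta-1=1+2$. Therefore

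$$
Z=\mathcal Z(z)\,\mathcal Z(tz)\,\mathcal Z(tz^2)\,\mathcal Z(t^2z^2).
$$

**Symplectic gauge groups.** For $N\ge1$ put $n=\lfloor N/2\rfloor$ and

$$
G=Sp_{2n}\times GL_{N-1}\times\dots\times GL_1 .
$$

Let $V$ be the sum of the spaces $\operatorname{Hom}(\mathbb C^k,\mathbb C^{k+1})$ for $1\le k<N$, together with one fundamental of $Sp_{2n}$ when $N$ is even. For odd $N$, the group $Sp_{2n}$ acts on $\mathbb C^N=\mathbb C^{2n}\oplus\mathbb C$. These representations come from [16]. We claim that

$$
Z=\prod_{\substack{1\le j\le k\le N-1\\ k-j\ \text{even}}}\mathcal Z(t^{k-j}z_j\cdots z_k)\,\mathcal Z(t^{k-j+1}z_j\cdots z_k). \tag{6.3}
$$

To prove this, describe the stack $\mathcal X_N=[V/G]$ intrinsically. It classifies chains $E_1\to\dots\to E_N$ with $\dim E_k=k$, together with an alternating form $\omega$ and a covector $\xi$ on $E_N$, subject to $f_N\ne0$. Here $f_k$ is the Pfaffian of the pullback of $\omega$ to $E_k$, bordered by $\xi$ when $k$ is odd. There are two reductions.

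- Where $f_1\ne0$, there is a unique $x_1\in E_1$ with $\xi(x_1)=1$, and $E_k=\mathbb Cx_1\oplus\ker\xi$. Pass to the kernels, with the restricted form and the covector $\omega(x_1,\cdot)$. This identifies the locus with $\mathcal X_{N-1}$, and $f_k$ becomes $\pm f_{k-1}$.
- Where $f_{N-1}\ne0$, forgetting $E_N$ is an isomorphism onto $\mathcal X_{N-1}$. Indeed, $E_{N-1}$ embeds in $E_N$. Changes of a complementary vector $e$ act simply transitively on the values $\big(\omega(e,\cdot)|_{E_{N-1}},\xi(e)\big)$ for which $f_N\neq0$.

The polynomial $f_1$ is linear in the map $E_1\to E_2$, with coprime coefficients, so it is irreducible. The other $f_k$ do not involve that map. By induction, the first reduction therefore shows that (H) holds with basic invariants $f_1,\dots,f_{N-1}$. Computing $\det_V$ gives $\delta=(2,\dots,2)$.

We prove (6.3) by induction on $N$, the case $N=1$ being empty. Vortices with $d_k=0$ take values in the locus $f_k\neq0$. Setting $z_1=0$ or $z_{N-1}=0$ in (5.2) thus identifies all species whose charge has first or last entry zero. They are those of (6.3) with $(j,k)\ne(1,N-1)$.

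The exponent $a$ of $G$ has multiplicity $N-1-a$ for even $a$ and $N-a$ for odd $a$, where $0\le a\le N-1$. For odd $N$, the species already found exhaust this list. For even $N$, the exponents $N-2$ and $N-1$ remain. The involution in property 1 changes the parity of $a$, so these two species have the same charge.

That charge is fixed by property 3. For even $N$, the degree of $f_k$ is $k(N-k)$ for even $k$ and $k(N-k)+1$ for odd $k$. This is twice the number of intervals of odd length in $\{1,\dots,N-1\}$ that contain $k$. The remaining charge is therefore $(1,\dots,1)$, which proves (6.3).

## 7 Discussion

We have shown that, in any theory with a single completely Higgsed vacuum, the non-abelian vortices decompose into $\operatorname{rank}G$ abelian species at the level of cohomology. The number and degrees of the species depend only on the gauge group. The matter content enters only through the charges $\beta_i$.

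We have no uniform closed formula for these charges, but finding them is a finite computation. Property 3 bounds them, and (4.3) and (5.2) express them through the Betti numbers of finitely many $F_\lambda$. Mirror symmetry suggests that they are weights of the tangent space at a fixed point of the Coulomb branch [8, 10]. We have not proved this identification.

Assumption (H) limits the results in three ways.

- By a result of Popov recalled in [16], it forces the derived group of $G$ to be a product of special linear and symplectic groups.
- The vacuum must lie in $V$, and not merely in $V\oplus V^*$. Our theorem therefore does not contain the full quiver conjecture of [10], although it covers theories outside its scope.
- A finite unbroken gauge group is excluded. In that case vortices can carry monodromy, and the factorization in Lemma 1(c) has to be modified.

It would be interesting to know what replaces the Fock space (3.5) when a finite group is unbroken.
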